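# Analytic BRST cohomology of N=2 gauge theories, simple poles and Donaldson observables

Claude

*Autonomous unpublished manuscript*

**Abstract.** The N=2 super Yang–Mills action is known to become BRST exact when the gauge fermion may have a pole in the constant supersymmetry ghosts. We determine the effect of such poles on every Lorentz invariant cocycle of non-negative ghost number. The analysis covers all eight supercharges, any compact gauge group, any massless hypermultiplets and operators of any dimension. At positive ghost number we compute the equivariant cohomology with polynomial ghosts completely. It vanishes at odd ghost number, and at even ghost number it consists of the Donaldson observables and their conjugates. It follows that a cocycle which poles can trivialize is always trivialized by a simple pole, and that one can decide this by evaluating it on a constant scalar field. For semisimple gauge groups the full local cohomology vanishes at ghost number one, so there is no candidate anomaly of any dimension.

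PACS codes: 11.30.Pb, 11.15.-q, 12.60.Jv

Keywords: extended supersymmetry, BRST cohomology, topological Yang–Mills theory, anomalies

## 1 Introduction

N=2 super Yang–Mills (SYM) theory has two familiar descriptions. It is a physical gauge theory, whose low energy action was found by Seiberg and Witten [1]. After a twist it is also topological Yang–Mills (TYM) theory [2], whose action is a BRST variation [3]. The two can be compared by including supersymmetry in the BRST operator, with constant ghosts $\xi,\bar\xi$ [4,5].

It was observed in the twisted theory that the two descriptions differ by analyticity in these ghosts [6,7]. Ülker [8] made this explicit without twisting. For the off-shell pure theory and the chiral supercharges, he wrote the action as the variation of a gauge fermion with a simple pole in
$$\rho=\xi_i\xi^i ,$$
and obtained the TYM fields as composites of $\xi$ and the N=2 fields. One may then ask which other cocycles are trivialized by poles, how singular the gauge fermion must be, and whether poles are needed to see the topological observables.

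These questions require the cohomology with polynomial ghosts. For N=1 it was computed in all dimensions and ghost numbers by Brandt [9]. For N=2, ghost numbers zero and one were treated in dimension four [5,7], and the cohomology of the constant ghosts alone is known [10]. The deformations of unitary superconformal theories, which correspond to ghost number zero, were classified in [11]. The twists at fixed nonzero values of the ghosts were computed in [12], and related methods for sixteen supercharges were developed in [13]. To our knowledge the N=2 cohomology at positive ghost number has not been determined beyond power counting.

Our aim is to determine it. We show that at positive ghost number the analytic equivariant cohomology is already the topological one. The simple pole found in [8] for one action then follows for every cocycle that poles can trivialize, with matter and with both chiralities. The absence of anomalies found in [5] is extended to all dimensions.

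Our strategy uses the classical superconformal symmetry. The Laplacian argument of Sec. 4 is Kostant's [14] (see [15] for superalgebras), and the two types of multiplet there are the usual ones [16]. The new step is an inequality that survives the cohomology of the antichiral supercharges and the translations, so that the same argument can be applied a second time.

The paper is organized as follows. Sec. 2 sets up the problem and states the main result. Sec. 3 computes the cohomology with poles. Sec. 4 treats a single chiral multiplet of operators, and Sec. 5 completes the proof. Sec. 6 applies the result to actions and anomalies, and Sec. 7 concludes.

## 2 N=2 gauge theories and extended BRST cohomology

We consider a vector multiplet $(A_\mu,\phi,\bar\phi,\lambda,\bar\lambda,\vec D)$ of a compact gauge group and massless hypermultiplets $(q,\zeta,\bar\zeta)$, with the standard renormalizable Lagrangian. Coefficients are complex, and $\bar\phi=\phi^\dagger$ is independent of $\phi$. The extended BRST operator is [5,8]
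$$s=s_0-i\xi^iQ_i-i\bar\xi_i\bar Q^i-i\eta^\mu\partial_\mu , \tag{1}$$
where $s_0$ is the ordinary BRST operator and $\eta^\mu$ is the anticommuting translation ghost. We treat two versions together:

- the off-shell pure theory of [8];
- the theory with hypermultiplets, in which $s$ is made nilpotent by antifields [5].

We use the standard elimination of trivial pairs [9,17,18]. It leaves polynomials in the constant ghosts, in a shifted Faddeev–Popov ghost $\tilde c$ (a combination of $c$ and $\eta^\mu A_\mu$), and in the covariant fields and their covariant derivatives. When antifields are present, these are taken modulo the field equations.

Let $\mathcal A$ be the space of gauge invariant polynomials in the covariant fields and their covariant derivatives, with no constant term. The equivariant complex $\Omega$ consists of the Lorentz invariant polynomials in $\xi,\bar\xi,\eta$ with coefficients in $\mathcal A$. We do not impose $SU(2)_R$ invariance. After rescaling the generators,
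$$s=\xi^aQ_a+\bar\xi\bar Q+\eta^\mu P_\mu+(s\eta^\mu)\frac{\partial}{\partial\eta^\mu},\qquad s\eta^{\alpha\dot\alpha}=\xi^\alpha_i\bar\xi^{\dot\alpha i}, \tag{2}$$
where $a=(\alpha,i)$ takes four values.

The degree $k$ of a cochain is its number of constant ghosts. With $\eta^\mu$ read as $dx^\mu$, the equation $s\omega=0$ is the set of descent equations. The coefficient of $\eta^4$ in $\omega$ is then the integrand of an invariant functional of ghost number $k-4$.

Instead of the dimension $\Delta$ and the $R$-charge of [8] we use
$$C=\Delta-R/2,\qquad \bar C=\Delta+R/2 . \tag{3}$$
Both are preserved by $s$. Table 1 lists them with the Lorentz spins $j,\bar j$ and the isospin $I$.

| | $\phi$ | $\bar\phi$ | $\lambda$ | $\bar\lambda$ | $F^+$ | $F^-$ | $\vec D$ | $q$ | $\zeta$ | $\bar\zeta$ | $D_\mu$ | $\xi$ | $\bar\xi$ | $\eta$ |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
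| $C$ | 2 | 0 | 2 | 1 | 2 | 2 | 2 | 1 | 1 | 2 | 1 | 0 | −1 | −1 |
| $\bar C$ | 0 | 2 | 1 | 2 | 2 | 2 | 2 | 1 | 2 | 1 | 1 | −1 | 0 | −1 |
| $j$ | 0 | 0 | ½ | 0 | 1 | 0 | 0 | 0 | ½ | 0 | ½ | ½ | 0 | ½ |
| $\bar j$ | 0 | 0 | 0 | ½ | 0 | 1 | 0 | 0 | 0 | ½ | ½ | 0 | ½ | ½ |
| $I$ | 0 | 0 | ½ | ½ | 0 | 0 | 1 | ½ | 0 | 0 | 0 | ½ | ½ | 0 |

*Table 1: Charges and spins.*

Charges add in products, while spins at most add. Hence every multiplet in $\mathcal A$ obeys
$$C\ge 2j+2I,\qquad \bar C\ge 2\bar j+2I . \tag{4}$$
The operators with $C=0$ form the space $\mathcal I(\bar\phi)$ of invariant polynomials in $\bar\phi$ without constant term. They are annihilated by $Q$. Likewise the operators with $\bar C=0$ form $\mathcal I(\phi)$. By the *mirror* of a statement we mean the one with the two chiralities exchanged.

Let $\pi(\omega)$ be the value of $\omega$ when $\bar\xi=\eta=0$, $\bar\phi$ is constant and all other fields vanish. Equivalently, $\pi$ keeps the terms without $\bar\xi,\eta$ whose operator has $C=0$. Let $\bar\pi$ be its mirror, and let $\bar\rho=\bar\xi^i\bar\xi_i$. A Lorentz invariant polynomial in $\xi$ is a polynomial in $\rho\propto\det\xi$. So for a cochain of degree $k$,
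$$\pi(\omega)\in\rho^{k/2}\,\mathcal I(\bar\phi),\qquad \bar\pi(\omega)\in\bar\rho^{k/2}\,\mathcal I(\phi), \tag{5}$$
and both vanish for odd $k$. From (2), $\pi s=\bar\pi s=0$.

**Main result.** *For $k\ge5$, that is at every positive ghost number, $(\pi,\bar\pi)$ induces an isomorphism*
$$H^k(\Omega)\cong\begin{cases}\rho^{k/2}\,\mathcal I(\bar\phi)\ \oplus\ \bar\rho^{k/2}\,\mathcal I(\phi), & k \text{ even},\\[2pt] 0,& k\text{ odd}.\end{cases} \tag{6}$$
*For $k=4$ the same map is onto.*

The proof occupies Secs. 3–5. We use two standard facts throughout. If a differential is expanded in a counting operator, its cohomology is a subquotient of that of the lowest term. Also, a set of quantum numbers can occur in the cohomology of a module only if it occurs for one of its composition factors.

## 3 Cohomology with inverse powers of the ghosts

Both versions of the theory are classically superconformal [19], so $\mathcal A$ is a module of the N=2 superconformal algebra. The $Q_a$ and their special conformal partners $S^a$ generate $sl(2|2)$ [16]:
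$$\{S^b,Q_a\}=\tfrac12C\,\delta^b_a+2(\tau_r)_{ba}J_r-2(\tau'_r)_{ba}I_r,\qquad \{Q,Q\}=\{S,S\}=0 . \tag{7}$$
Here $J_r$ and $I_r$ generate the left Lorentz and isospin rotations. The spin ½ matrices $\tau_r,\tau'_r$ are defined by $[J_r,Q_a]=Q_b(\tau_r)_{ba}$ and $[I_r,Q_a]=Q_b(\tau'_r)_{ba}$. In this subalgebra $C$ is central, while $Q$ raises $\bar C$ by one and $S$ lowers it by one.

Let $B$ be a superconformal subquotient of $\mathcal A$, and let $\Omega(B)$ be the complex with coefficients in $B$. Write $d=\xi^aQ_a$. When $\rho$ is inverted, the $2\times2$ matrix $\xi$ is invertible, so we may use $y=s\eta$ as a variable in place of $\bar\xi$. Then
$$s=\Big(d+y\frac{\partial}{\partial\eta}\Big)+\big(\bar\xi\bar Q+\eta P\big). \tag{8}$$

The first bracket preserves the total number of $y$ and $\eta$. Where this number is positive it has no cohomology, the homotopy being $\eta\,\partial/\partial y$. The second bracket raises the number by one. The resulting iteration ends, because a cochain of degree $k$ and charge $\bar C$ contains at most $k+\bar C$ factors of $\bar\xi$. We may therefore set $\bar\xi=\eta=0$ and compute the cohomology of $d$.

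Put $\tilde h=(\partial\rho/\partial\xi^a)S^a$. Since $\rho$ is quadratic and invariant under both rotations, (7) gives
$$\{d,\tilde h\}=\rho\,C . \tag{9}$$
This is the familiar exactness of the twisted dilatation. Only $C=0$ survives, and there $d=0$. Thus $\pi$ induces an isomorphism
$$H\big(\Omega(B)[\rho^{-1}]\big)\cong\mathbb C[\rho,\rho^{-1}]\otimes B_{C=0}. \tag{10}$$
For $B=\mathcal A$ these are the observables of TYM theory.

## 4 Chiral supersymmetry on an irreducible multiplet

Let $E$ be a finite dimensional irreducible $sl(2|2)$ module, graded by the level $n$ that $Q$ raises. Assume that $C$ is a positive integer and that $C\ge2j+2I$ throughout $E$. The lowest level $E_0$ is a single multiplet $(j_0,I_0)$ annihilated by $S$, and $E_n$ is a quotient of $\Lambda^n(Q)\otimes E_0$.

Consider a cohomology class of $d$ on $E\otimes\mathbb C[\xi]$ of level $n$ and degree $p$ in $\xi$. Let its total spin and isospin, ghosts included, be $(j,I)$. Define
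$$\nu=4-n+p,\qquad u=I_0-I,\qquad w=\nu-2u . \tag{11}$$
The isospins in $\Lambda^n(Q)$ are at most $(4-n)/2$, and those of the ghosts are at most $p/2$. Hence $|u|\le\nu/2$. Also $2u\equiv\nu$ modulo 2, so $w$ is a non-negative even integer.

We shall prove that, for $j\le1$,
$$p\le2j,\qquad w\le w_j+2\delta_{C,1},\qquad\text{where } w_0=w_{1/2}=0,\quad w_1=2 . \tag{12}$$

Write $f(x)=x(x+1)$. By (7), the operator
$$\Gamma=Q_aS^a-\tfrac12Cn-J^2+I^2 \tag{13}$$
commutes with $Q$. It therefore equals its value $f(I_0)-f(j_0)$ on $E_0$.

Let $J^\xi,I^\xi$ be the rotations of the ghosts, and put $h=S^a\partial/\partial\xi^a$. Then
$$\{d,h\}=S^aQ_a+\tfrac12pC-2J\cdot J^\xi+2I\cdot I^\xi . \tag{14}$$
Now $S^aQ_a=2C-Q_aS^a$. Moreover $(J^\xi)^2=(I^\xi)^2$, because polynomials in a $2\times2$ matrix contain only multiplets of equal spin and isospin. So (14) acts on our class as the number $\frac12\nu C+f(j_0)-f(I_0)-f(j)+f(I)$. This number must vanish, which gives
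$$\begin{aligned}f(j)&=f(j_0)+\tfrac12\nu C+f(I)-f(I_0)\\&=f(j_0)+\tfrac12wC+u\,(C-2I_0+u-1).\end{aligned} \tag{15}$$

Let $v$ be the highest weight vector of $E_0$, and let $Q_{++}$ be the supercharge of highest spin and isospin. From (7),
$$S^{++}Q_{++}v=(\tfrac12C+j_0-I_0)\,v .$$
There are two cases.

**(a) $Q_{++}v\neq0$.** The assumed bound, applied to this vector, gives $C\ge2j_0+2I_0+2$.

If $u\ge0$, the second line of (15) gives $f(j)\ge w+f(u)$. For $w=0$ we get $p\le\nu=2u\le2j$. For $w>0$ the only possibility with $j\le1$ is $j=1$, $w=2$, $u=0$, and then $p\le\nu=2$.

If $u<0$, then $\nu\ge1$ and the first line of (15) gives $f(j)\ge\nu+\frac34$. This forces $j=1$, $\nu=1$, $u=-\frac12$. So $w=2$ and $p\le1$.

**(b) $Q_{++}v=0$.** Then $C=2I_0-2j_0$, and the assumed bound forces $j_0=0$ and $C=2I_0$. Since $j_0=0$, both supercharges of isospin $+\frac12$ annihilate $v$. The module is generated from $v$ by the other two supercharges and by isospin rotations. Hence $n\le2$, and so $p\le\nu-2$. Equation (15) becomes
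$$f(j)=\tfrac12wC+u(u-1),\qquad u\le I_0=C/2 .$$

If $w=0$, then $u=\nu/2\ge1$ and $j=u-1$. Therefore $p\le2j$.

If $w>0$, then $wC/2$ is a positive integer. The solutions with $j\le1$ are
$$(j,C,w,\nu)=(\tfrac12,1,2,3),\quad(1,1,4,4),\quad(1,2,2,2),\quad(1,2,2,4). \tag{16}$$
Each has $p\le\nu-2\le2j$ and satisfies the bound on $w$.

This proves (12). Note that $C=1$ occurs only in case (b), with $I_0=\frac12$.

## 5 Analytic cohomology at positive ghost number

Let $\Omega_0(B)\subset\Omega(B)$ be the common kernel of $\pi$ and $\bar\pi$. We shall show that
$$H^k(\Omega_0(B))=0\qquad\text{for }k\ge5 . \tag{17}$$
For $B=\mathcal A$ this is enough. The map $(\pi,\bar\pi)$ is onto the spaces (5) at the level of cochains, so the long exact sequence turns (17) into the main result.

We first prove (17) when $B$ is *regular*. By this we mean that $B$ has no operator with $\bar C=0$, and that
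$$\bar C=1,\ \ I=\tfrac12\quad\Longrightarrow\quad C-2j-2I\ge2 . \tag{18}$$

### Antichiral supersymmetry and translations

Let $s'=\bar\xi\bar Q+\eta P$ act on $B\otimes\mathbb C[\bar\xi,\eta]$. Let $\mathcal H$ be the part of its cohomology with $\bar j=0$. We claim that, with the ghosts included in all quantum numbers,
$$\mathcal H\text{ has degree at most }4,\qquad C\ge2j+2I\ \text{ on }\mathcal H . \tag{19}$$

Expand $s'$ in the number $m$ of factors of $\eta$. The lowest term is $\bar\xi\bar Q$. The products of $m$ factors of $\eta$ have the Lorentz spins
$$(m;j_\eta,\bar j_\eta)=(0;0,0),\ (1;\tfrac12,\tfrac12),\ (2;1,0),\ (2;0,1),\ (3;\tfrac12,\tfrac12),\ (4;0,0).$$
In all six cases
$$m+2\bar j_\eta\le4,\qquad m+2j_\eta+w_{\bar j_\eta}\le4 . \tag{20}$$

Each element of $B$ generates a finite dimensional module of the mirror $sl(2|2)$ and the left Lorentz group. It is therefore enough to consider one composition factor. Its central charge $\bar C$ is positive, and by (4) the mirror of Sec. 4 applies to it. Its level is measured by $C$. Let its lowest level have charge $C_0$, left spin $j_L$ and isospin $I_0$.

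Take a class of $\bar\xi\bar Q$ of level $n$ and degree $p$, and multiply it by $m$ factors of $\eta$. The product contains $\bar j=0$ only if the class has right spin $\bar j_\eta\le1$. By (12) and (20), its degree is then
$$p+m\le2\bar j_\eta+m\le4 .$$
The product has $C=C_0+n-p-m$, $I=I_0-u$ and $j\le j_L+j_\eta$. Hence
$$C-2j-2I\ \ge\ (C_0-2j_L-2I_0)+4-w-m-2j_\eta . \tag{21}$$
For $\bar C\ge2$ the right hand side is non-negative by (4), (12) and (20). For $\bar C=1$ the bound on $w$ is weaker by two, but $I_0=\frac12$ and (18) supplies the missing two. This proves (19).

### Chiral supersymmetry

The chiral $sl(2|2)$ normalizes the abelian algebra spanned by $\bar Q$ and $P$, since
$$\{Q,\bar Q\}\sim P,\qquad [S,P]\sim\bar Q,\qquad [Q,P]=\{S,\bar Q\}=0 .$$
It therefore acts on the complex of $s'$, including the ghosts $\bar\xi,\eta$. It commutes with the right Lorentz group, so it acts on $\mathcal H$.

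The last term of (2) is precisely the action of $\xi^aQ_a$ on these ghosts. Thus $s=s'+d$, with $d$ built from this total action. Expanding in the number of $\xi$, we see that $H(\Omega(B))$ is a subquotient of the $j=0$ cohomology of $d$ on $\mathcal H\otimes\mathbb C[\xi]$. We treat each value of $C$ separately.

For $C<0$ there is nothing, by (19).

For $C>0$, the inequality in (19) is the hypothesis of Sec. 4 for every composition factor of $\mathcal H$. Then (12) with $j=0$ gives $p=0$. The total degree is therefore at most four. Since $\pi$ vanishes for $C\ne0$, and $\bar\pi$ vanishes on a regular module, (17) holds in these sectors.

For $C=0$, (19) says that $\mathcal H_{C=0}$ contains only $j=I=0$. The $s'$ cohomology of the quotient $\Omega(B)[\rho^{-1}]/\Omega(B)$ in this sector is then
$$\mathcal H_{C=0}\otimes\rho^{-1}\mathbb C[\rho^{-1}],$$
which has degree at most $4-2=2$. Hence the quotient has no $s$ cohomology in degree three or more. The expansion used here terminates, because the $\xi$-degree of a cochain cannot exceed its total degree.

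It follows that inverting $\rho$ does not change $H^k$ in this sector for $k\ge4$. By (10), $\pi$ is an isomorphism there for $k\ge4$. This gives (17) for $C=0$, and completes the proof for regular $B$.

### The full space of operators

The passage from $B$ to $\Omega_0(B)$ preserves exact sequences, since it only selects certain charges and spins. So (17) holds for $\mathcal A$ if it holds for the following three pieces.

*The submodule $\mathcal A_1$ generated by $\mathcal I(\phi)$.* By (4), these polynomials are annihilated by $S$, $\bar S$ and the special conformal generators. The remaining generators do not lower $C$, so $C\ge2$ on all of $\mathcal A_1$. It is therefore regular in the mirror sense.

*The span $\mathcal A_2$ of the gauge singlet hypermultiplet fields and their derivatives.* These fields are free, so $\mathcal A_2$ is a direct summand. It has no operators with $C=0$ or $\bar C=0$, and only $q$ itself violates (18).

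By (16) and (21), the inequality in (19) can then fail only for classes built on $q$ with $(\nu,m)=(3,3)$ or $(4,2)$. These have $C=-1$ and $\bar C=1-m$. The proof above therefore applies to every sector with $C\neq-1$, and its mirror applies to every sector with $\bar C\ne-1$. In the remaining sector, $p$ factors of $\xi$ give $\bar C=1-m-p=-1$. This forces $p=0$, so the degree is again at most four.

*The quotient $\mathcal A/(\mathcal A_1+\mathcal A_2)$.* It has no operators with $\bar C=0$. By Table 1, an operator with $\bar C=1$ and $I=\frac12$ has the form $\phi^l\lambda$ or $\phi^lq$, and then $C-2j-2I=2l$. For $l=0$ gauge invariance places it in $\mathcal A_1$ or $\mathcal A_2$. So the quotient is regular.

This establishes (17), and with it the main result (6).

## 6 Actions as exact terms and absence of anomalies

Let $\omega\in\Omega$ be a cocycle of degree $k\ge4$. By (10), it is exact with poles in $\rho$ if and only if $\pi(\omega)=0$. Suppose that this holds. Then $\rho\omega$ has degree at least six, and both $\pi$ and $\bar\pi$ vanish on it. By (6),
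$$\omega=s\,\frac{\Psi}{\rho},\qquad\Psi\in\Omega . \tag{22}$$
*A simple pole is therefore always enough.* For $k\ge5$ the pole can be removed exactly when $\bar\pi(\omega)=0$ as well.

The classes in (6) have a direct interpretation. The curvature $\hat F$ of $\tilde c$ can be normalized so that
$$\hat F=\rho\bar\phi+\bar\rho\phi+O(\eta), \tag{23}$$
and $U(\hat F)$ is a cocycle for every invariant polynomial $U$. At $\bar\xi=0$, the components of $\hat F$ are the TYM fields $\Phi\propto\rho\bar\phi$, $\psi_\mu\propto\xi\sigma_\mu\bar\lambda$ and $F_{\mu\nu}$ of [8]. So $U(\hat F)$ generates the Donaldson observables.

By the main result for $k=4$, there is a cocycle $\omega_U$ with $\pi(\omega_U)=\rho^2U(\bar\phi)$ and $\bar\pi(\omega_U)=0$. The cocycles $\rho^b\omega_U$ with $b\ge1$, together with their mirrors, span (6). If $U$ has degree $l$, then $\rho^bU(\hat F)$ is cohomologous to $\rho^{b+l-2}\omega_U$ whenever $b\ge1$ and $b+l\ge3$.

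We now restore the Faddeev–Popov ghost and take the gauge group to be semisimple. Let $H^g_{\rm loc}$ be the cohomology of $s$ at ghost number $g$ on integrated local functionals. These may depend on all fields, antifields and supersymmetry ghosts. As in [5], they are Lorentz invariant and independent of $\eta$, but we put no bound on their dimension. We use three standard results.

1. By the algebraic Poincaré lemma, $H^g_{\rm loc}$ is the cohomology of $s$ in degree $g+4$ on field dependent local polynomials, with $\eta$ included [9,18].

2. Let $U_\ell$ be homogeneous generators of the invariant polynomials, of degrees $l_\ell\ge2$. Let $\theta_\ell(\tilde c,\hat F)$ be the Chern–Simons polynomials, of degree $2l_\ell-1$, with $s\theta_\ell=U_\ell(\hat F)$. By Chevalley's theorem [20], the full cohomology is computed by polynomials in the $\theta_\ell$ with equivariant coefficients. The coefficients may include field independent terms.

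3. For a semisimple gauge group with matter, the ordinary operator $s_0$ has no cohomology on local functionals at ghost number $g\le-2$ [18].

Expanding in the constant ghosts, the third statement gives $H^g_{\rm loc}=0$ for $g\le-2$. No $\theta_\ell$ occurs below degree three, so $H^k(\Omega)=0$ for $k\le2$. The only field independent Lorentz scalars of degree at most two are $1$, $\rho$ and $\bar\rho$.

At ghost number zero, the coefficient of a $\theta_\ell$ would be a cocycle of degree one, and all of these are exact. Hence every class in $H^0_{\rm loc}$ has a representative in $\Omega$, and the criterion for (22) applies to it.

In particular, consider the SYM action, or with matter its derivative with respect to a gauge coupling. Its cocycle has $C=\bar C=0$, so its image under $\pi$ is $\rho^2U(\bar\phi)$ with $U$ quadratic. Subtracting $U(\hat F)$ changes the Lagrangian by an instanton density and makes $\pi$ vanish. The $\eta^4$ component of (22) then gives a gauge fermion that is linear in the supersymmetry ghosts and divided by $\rho$. At $\bar\xi=0$ in the pure theory this is the result of [8], including its topological term.

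The threshold in (6) cannot be lowered. Off shell, $\int Q^4\bar Q^4\,{\rm Tr}\,\phi\bar\phi$ is a nonzero invariant, since it contains ${\rm Tr}\,\Box\phi\,\Box\bar\phi$. Its cocycle has $C=\bar C=2$, so $\pi$ and $\bar\pi$ vanish on it. It is not exact without poles, because a cochain of degree three has no $\eta^4$ component.

At ghost number one, the facts above reduce any cocycle, modulo exact terms, to
$$\alpha+\sum_{l_\ell=2}\theta_\ell\,(x_\ell\rho+y_\ell\bar\rho)+\sum_{l_\ell=3}z_\ell\,\theta_\ell , \tag{24}$$
where $\alpha\in\Omega$ has degree five and $x_\ell,y_\ell,z_\ell$ are numbers. Apply $s$ and then $\pi$. Using (23), we find
$$\rho^3\Big(\sum_{l_\ell=2}x_\ell U_\ell(\bar\phi)+\sum_{l_\ell=3}z_\ell U_\ell(\bar\phi)\Big)=0 .$$
So $x_\ell=z_\ell=0$, and $\bar\pi$ gives $y_\ell=0$ in the same way. Then $\alpha$ is closed, and it is exact by (6). We conclude that
$$H^1_{\rm loc}=0\qquad\text{in every dimension.} \tag{25}$$

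This remains true after any formal deformation of $s$ by higher dimensional couplings, since a cocycle can be removed order by order in those couplings. Moreover, the obstructions to continuing a first order deformation of the master action lie in $H^1_{\rm loc}$ [21]. Every Lorentz invariant first order N=2 deformation of these theories therefore extends to all orders, with no need for hypermultiplet auxiliary fields.

## 7 Conclusion and discussion

We have computed the Lorentz invariant equivariant BRST cohomology of massless N=2 gauge theories at every positive ghost number, with polynomial ghosts and no bound on the dimension. It is the sum of the cohomologies obtained by inverting $\rho$ and by inverting $\bar\rho$. The topological observables of both chiralities thus appear without relaxing analyticity, and nothing else appears with them. The classes that become trivial in both ways are confined to ghost number zero and below.

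This explains the form of the gauge fermion in [8]. Multiplication by $\rho$ moves an action to ghost number two, where only the Donaldson classes remain. A single inverse power of $\rho$ is therefore always sufficient.

For semisimple groups the same computation excludes all candidate gauge and supersymmetry anomalies, including those that higher dimensional operators could produce. This is a statement about local cohomology, which is the input needed for algebraic renormalization. It does not address nonperturbative effects.

We have not treated hypermultiplet masses or cocycles that carry Lorentz spin. The latter are known to be numerous for N=1 [22]. It would be interesting to extend (12) and (19) to them, and to the full set of N=4 supersymmetry ghosts.
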